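# Quantum Markov chains: a short proof of the Schur property, a correction and splitting rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum, Lardizabal and Velázquez stated that the first-return function $f$ of a monitored quantum channel is a Schur function for the trace norm, and hence that so is its reduced version $\mathbb F$, which carries the return probabilities. The statement about $f$ is false in general: the Hadamard gate is a counterexample. We prove the statement about $\mathbb F$ by a one-line estimate, which also covers $f$ for sums of sites in a quantum Markov chain. The estimate applies to every trace norm contraction and uses no positivity. For general $f$ we obtain the optimal bound $\|f(z)\|\le 2/\sqrt{(1-|z|)(3+|z|)}$. The identity behind these results also gives short proofs of the recurrence splitting rules, with one hypothesis removed.

## 1. Introduction

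This note concerns monitored recurrence for quantum channels and for Gudder's quantum Markov chains [7]. After every time step, a projective measurement decides whether the system has come back to a given subspace. For unitary evolutions, the generating function of first returns is a Schur function, that is, an analytic contractive function on the open unit disk $\mathbb D$ [6, 3]. First-return functions (FR-functions) of operators on Banach spaces were introduced in [5], together with their splitting properties.

The case of channels was taken up by Grünbaum, Lardizabal and Velázquez [4], whose arXiv version we follow for statements and numbering. They attach two functions to a channel and a subspace: an FR-function $f$, and a compression $\mathbb F$ of $f$ which generates the first-return probabilities. Their main result on these functions, [4, Theorem 2.1], asserts that $f$ is a Schur function. They deduce the same for $\mathbb F$.

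**That theorem cannot be proved as stated, because it is false** (Example 2.3). Its proof treats as positive a projection which is not. We know of no published correction. We prove the following in its place.

- The function $\mathbb F$ is always a Schur function. So is $f$ whenever the outputs of the channel commute with the measured projection, as happens for sums of sites (Theorem 2.1).
- In general $\|f(z)\|\le 2/\sqrt{(1-|z|)(3+|z|)}$, and this bound is optimal (Theorem 2.4). The function $f$ can be unbounded, so no equivalent norm restores the original statement (Example 2.5).

The return probabilities and return times computed in [4] are not affected by the error, since they only involve traces, which agree for $f$ and $\mathbb F$.

The argument of [4] does work for $\mathbb F$ once the offending projection is replaced, and it is the only earlier proof known to us. Besides the contractivity of channels, it uses a power series expansion, a telescoping sum of traces for positive inputs, the polar decomposition, Schrader's inequality for 2-positive maps [13], and the Cauchy–Schwarz inequality for the resulting series. We replace all of these by one fact: the trace norms of two diagonal blocks of an operator add up to at most the trace norm of the operator.

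The method is borrowed from linear system theory. It is the energy balance which shows that a passive system on a Hilbert space has a contractive transfer function [1]; see [8, Sect. 4.2] for a recent use with unitary feedback loops. Here the trace norm takes the place of the squared Hilbert norm. Our derivation of the splitting identities of [5] is likewise the classical computation for systems connected in parallel or in series [2].

The remainder of this introduction collects the facts about the trace norm that we need. Section 2 contains the Schur property, the counterexamples and the optimal bound. Section 3 proves the splitting rules [4, Theorems 3.2 and 3.4]. No result of [4] or [5] is assumed.

### 1.1. Preliminaries: trace norm, channels and TOMs

Let $\mathcal H$ be a separable Hilbert space and $\mathcal I(\mathcal H)$ the space of trace-class operators, with norm $\|\cdot\|_1$. Maps on $\mathcal I(\mathcal H)$ carry the induced norm $\|\cdot\|$. A **state** is a positive operator of trace one, and $\rho_\psi=|\psi\rangle\langle\psi|$. Every trace-class operator is a linear combination of four states.

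By the singular value decomposition, $\sigma=\sum_k s_k|\phi_k\rangle\langle\psi_k|$ with unit vectors $\phi_k,\psi_k$, $s_k\ge0$ and $\sum_k s_k=\|\sigma\|_1$. Hence a bound $N(\sigma)\le C\|\sigma\|_1$ for a continuous seminorm $N$ only has to be checked on rank-one operators.

A **quantum channel** is a completely positive (CP) trace preserving map on $\mathcal I(\mathcal H)$. It has a Kraus form $\Phi(\rho)=\sum_iB_i\rho B_i^*$ with $\sum_iB_i^*B_i=I$ [9]. For unit vectors, $\|\Phi(|\phi\rangle\langle\psi|)\|_1\le\sum_i\|B_i\phi\|\,\|B_i\psi\|\le1$. This gives the standard bound
$$\|\Phi\|\le1. \tag{1.1}$$

If $P$ is an orthogonal projection and $Q=I-P$, we have the well-known **pinching inequality**
$$\|P\sigma P\|_1+\|Q\sigma Q\|_1\le\|\sigma\|_1,\qquad \sigma\in\mathcal I(\mathcal H). \tag{1.2}$$
Indeed, the left side is the trace norm of the direct sum $P\sigma P+Q\sigma Q=\frac12(\sigma+J\sigma J)$, and $J=P-Q$ is unitary.

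A quantum Markov chain on a countable vertex set $V$ is given by a **transition operator matrix** (TOM) $\mathcal E=[\mathcal E_i^j]_{i,j\in V}$. Its entries are CP maps on $\mathcal I(\mathcal H)$, and its column sums are trace preserving. With $\mathcal S=\ell^2(V)$, it acts by $\mathcal E(\rho)_i=\sum_j\mathcal E_i^j(\rho_j)$ on the space $\mathcal I_{\mathcal S}(\mathcal H)$ of block diagonal trace-class operators $\rho=\sum_i\rho_i\otimes|i\rangle\langle i|$. If we first delete the off-diagonal blocks, $\mathcal E$ extends to a channel on $\mathcal H\otimes\mathcal S$ with range in $\mathcal I_{\mathcal S}(\mathcal H)$. Results on channels therefore apply to TOMs.

A subspace $\bigoplus_i\mathcal H_i\otimes|i\rangle$ is called **admissible**. It is a **sum of sites** if each $\mathcal H_i$ is $\{0\}$ or $\mathcal H$.

## 2. Recurrence and Schur functions

Let $P$ be the orthogonal projection onto a closed subspace $\mathcal H_0\subset\mathcal H$, let $Q=I-P$, and set
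$$\mathbb P\sigma=P\sigma P,\qquad \mathbb Q\sigma=Q\sigma Q.$$
These are contractive projections with $\mathbb P\mathbb Q=\mathbb Q\mathbb P=0$. In general $\mathbb P\ne I-\mathbb Q$, because $I-\mathbb Q$ also keeps the off-diagonal blocks.

For a linear map $\Phi$ on $\mathcal I(\mathcal H)$ with $\|\Phi\|\le1$, the two functions of [4] are
$$f(z)=(I-\mathbb Q)\Phi(I-z\mathbb Q\Phi)^{-1}(I-\mathbb Q),$$
$$\mathbb F(z)=\mathbb Pf(z)\mathbb P=\sum_{n\ge1}z^{n-1}\mathbb A_n,\qquad \mathbb A_n=\mathbb P\Phi(\mathbb Q\Phi)^{n-1}\mathbb P.$$
Their values are operators on $\operatorname{ran}(I-\mathbb Q)$ and on $\operatorname{ran}\mathbb P=\mathcal I(\mathcal H_0)$, respectively. Both functions are analytic on $\mathbb D$, since $\|\mathbb Q\Phi\|\le1$.

Fix $z\in\mathbb D$ and $\rho\in\operatorname{ran}(I-\mathbb Q)$. Put $x=(I-z\mathbb Q\Phi)^{-1}\rho$ and $u=\mathbb Q\Phi x$. Then $x=\rho+zu$ and $f(z)\rho=\Phi x-u$. This is the **balance equation**
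$$\Phi(\rho+zu)=f(z)\rho+u,\qquad u\in\operatorname{ran}\mathbb Q. \tag{2.1}$$

**Theorem 2.1.** *Let $\Phi$ be a quantum channel, or any linear map on $\mathcal I(\mathcal H)$ with $\|\Phi\|\le1$. Then*
$$\|\mathbb Pf(z)\rho\|_1\le\|\rho\|_1,\qquad \rho\in\operatorname{ran}(I-\mathbb Q),\quad z\in\mathbb D.$$
*In particular:*

(i) *$\mathbb F$ is a Schur function.*

(ii) *If $(\mathbb P+\mathbb Q)\Phi=\Phi$, then $f$ is a Schur function. This holds whenever $\Phi$ comes from a TOM and $\mathcal H_0$ is a sum of sites.*

**Proof.** The diagonal blocks of the operator in (2.1) are $\mathbb Pf(z)\rho$ and $u$. By (1.2) and (1.1),
$$\|\mathbb Pf(z)\rho\|_1+\|u\|_1\;\le\;\|\Phi(\rho+zu)\|_1\;\le\;\|\rho\|_1+\|u\|_1 .$$
Cancelling $\|u\|_1$ proves the inequality. Restricting it to $\operatorname{ran}\mathbb P$ gives (i). In case (ii) we have $(I-\mathbb Q)\Phi=\mathbb P\Phi$, so $f=\mathbb Pf$. The hypothesis of (ii) holds for a sum of sites because the outputs of a TOM are block diagonal. $\square$

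**Remark 2.2.** (a) The theorem covers every positive trace non-increasing map, while [4, Remark 2.2] asks for 2-positivity. Indeed, a positive map $\Psi$ on a unital $C^*$-algebra satisfies $\|\Psi\|=\|\Psi(I)\|$ by the Russo–Dye theorem [11, Corollary 2.9]. Taking for $\Psi$ the dual of $\Phi$ gives (1.1).

(b) The return properties of any channel are still encoded by an FR-function which is a Schur function. Include the measurement in the dynamics by setting $\Phi_P=(\mathbb P+\mathbb Q)\Phi$. This channel has the same maps $\mathbb A_n$ as $\Phi$, it satisfies (ii), and its FR-function is $\mathbb Pf$. On block diagonal operators, $\Phi_P$ is the hybrid channel of Peruzzo, Guţă and Ticozzi [12], who relate its first-return maps to stochastic complements.

Theorem 2.1 of [4] claims that $\|f(z)\rho\|_1\le\|\rho\|_1$ for every channel and every $P$. The next example refutes this.

**Example 2.3.** Let $\mathcal H=\mathbb C^2$ and
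$$P=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad \Phi(\rho)=H\rho H^*,\qquad H=\frac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}.$$
For the state $\rho=P$,
$$f(0)\rho=(I-\mathbb Q)\,\frac12\begin{bmatrix}1&1\\1&1\end{bmatrix}=\frac12\begin{bmatrix}1&1\\1&0\end{bmatrix}.$$
The eigenvalues are $(1\pm\sqrt5)/4$, so
$$\|f(0)\rho\|_1=\frac{\sqrt5}{2}>1=\|\rho\|_1 .$$
The negative eigenvalue also shows that $I-\mathbb Q$ is not a positive map, contrary to what is used in the proof in [4]. Viewing $\Phi$ as a TOM with one vertex, we see that the claim also fails for admissible subspaces of quantum Markov chains. $\Diamond$

The balance equation determines exactly how large $f$ can be.

**Theorem 2.4.** *If $\|\Phi\|\le1$ and $|z|=r<1$, then*
$$\|f(z)\|\le M:=\frac{2}{\sqrt{(1-r)(3+r)}}.$$
*For every $r\in[0,1)$, some channel on $\mathbb C^2$ gives equality at $z=r$.*

**Proof.** We replace (1.2) by the inequality
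$$\|(I-\mathbb Q)\sigma\|_1+Mr\|\mathbb Q\sigma\|_1\le M\|\sigma\|_1 . \tag{2.2}$$
Applied to (2.1), it gives $\|f(z)\rho\|_1+Mr\|u\|_1\le M\|\rho\|_1+Mr\|u\|_1$, which is the stated bound.

The left side of (2.2) is a continuous seminorm, so it suffices to take $\sigma=|\phi\rangle\langle\psi|$ with unit vectors $\phi,\psi$. Let $a,b,c,d$ be the norms of $P\phi,Q\phi,P\psi,Q\psi$, and put $q=bd=\|\mathbb Q\sigma\|_1$. Then $ac\le1-q$ by Cauchy–Schwarz. The operator $(I-\mathbb Q)\sigma$ has the same nonzero singular values as
$$X=\begin{bmatrix}ac&ad\\bc&0\end{bmatrix},$$
and
$$\|X\|_1^2=\operatorname{Tr}(X^*X)+2|\det X|=1-q^2+2acq\le(1-q)(1+3q). \tag{2.3}$$
By the arithmetic-geometric mean inequality,
$$\sqrt{(1-q)(1+3q)}\le\frac M4\big[(3+r)(1-q)+(1-r)(1+3q)\big]=M(1-rq).$$
This proves (2.2).

For equality, take $P=\rho_{e_0}$ and $\Phi(\rho)=\operatorname{Tr}(\rho)\,\rho_\psi$, where $\psi=\sqrt{1-q}\,e_0+\sqrt q\,e_1$. Then $\Phi(\mathbb Q\Phi)^n\rho_{e_0}=q^n\rho_\psi$, so
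$$f(r)\rho_{e_0}=\frac{(I-\mathbb Q)\rho_\psi}{1-qr}.$$
Equality holds in (2.3) for $\sigma=\rho_\psi$. Hence this operator has trace norm $\sqrt{(1-q)(1+3q)}/(1-qr)$, which equals $M$ for $q=(1+r)/(3-r)$. $\square$

For $r=0$, inequality (2.2) recovers the known value $2/\sqrt3$ for the norm of the map deleting one corner of a $2\times2$ matrix; see [10]. A single channel can also make $f$ unbounded.

**Example 2.5.** Let $\mathcal H$ have orthonormal basis $e_0,e_1,\dots$, and let $P=\rho_{e_0}$. For $k\ge1$ put $q_k=1-16^{-k}$ and $\psi_k=4^{-k}e_0+\sqrt{q_k}\,e_k$. Consider the channel
$$\Phi(\rho)=\sum_{k\ge1}\big(2^{-k}\langle e_0|\rho e_0\rangle+\langle e_k|\rho e_k\rangle\big)\rho_{\psi_k}.$$
Since $\Phi\mathbb Q\rho_{\psi_k}=q_k\rho_{\psi_k}$, we have $\Phi(\mathbb Q\Phi)^n\rho_{e_0}=\sum_k2^{-k}q_k^n\rho_{\psi_k}$. Therefore
$$\langle e_k|(f(r)\rho_{e_0})e_0\rangle=\frac{8^{-k}\sqrt{q_k}}{1-q_kr}\longrightarrow2^k\sqrt{q_k}\qquad(r\uparrow1).$$
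As $k$ is arbitrary, $\|f(r)\rho_{e_0}\|_1\to\infty$. Thus $f$ is not a Schur function for any norm equivalent to the trace norm. $\Diamond$

We now turn to recurrence. Let $\Phi$ be a channel and $\rho\in\mathcal I(\mathcal H_0)$ a state. The probability of a first return at step $n$, the **return probability** and the **expected return time** are
$$\pi_n(\rho)=\operatorname{Tr}(\mathbb A_n\rho),\qquad\pi(\rho)=\sum_{n\ge1}\pi_n(\rho),\qquad
\tau(\rho)=\begin{cases}\sum_{n\ge1}n\pi_n(\rho),&\pi(\rho)=1,\\ \infty,&\pi(\rho)<1.\end{cases}$$
The subspace $\mathcal H_0$ is **recurrent** if $\pi(\rho)=1$ for all such states, and **positive recurrent** if $\tau(\rho)<\infty$ for all of them. The following characterization comes from [4, Proposition 2.6].

**Proposition 2.6.** *The strong limit $\mathbb F(1)=\lim_{r\uparrow1}\mathbb F(r)=\sum_n\mathbb A_n$ exists, is a positive contraction, and satisfies $\pi(\rho)=\operatorname{Tr}(\mathbb F(1)\rho)$. The subspace $\mathcal H_0$ is recurrent iff $\mathbb F(1)$ is trace preserving. It is positive recurrent iff, in addition, $\mathbb F'(1)=\lim_{r\uparrow1}\mathbb F'(r)$ exists strongly. The same holds for TOMs and admissible subspaces.*

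**Proof.** States span the space, so it suffices to evaluate on a state $\rho$. Then $\mathbb A_n\rho\ge0$ and $\|\mathbb A_n\rho\|_1=\pi_n(\rho)$. Theorem 2.1 gives $\sum_nr^{n-1}\pi_n(\rho)\le1$ for $r<1$. Hence $\sum_n\mathbb A_n\rho$ converges absolutely, and it is the limit of $\mathbb F(r)\rho$ by dominated convergence. This proves the first two assertions.

In the same way, $\mathbb F'(r)\rho=\sum_n(n-1)r^{n-2}\mathbb A_n\rho$ converges as $r\uparrow1$ if $\sum_nn\pi_n(\rho)<\infty$. Otherwise its trace tends to infinity. $\square$

## 3. Recurrence splitting rules

Consider a partition $V=V_-\cup V_0\cup V_+$, with the corresponding decomposition $\mathcal I_{\mathcal S}(\mathcal H)=\mathcal I_-\oplus\mathcal I_0\oplus\mathcal I_+$. Let $\mathcal E_L$, $\mathcal E_R$ and $\mathcal E_0$ be TOMs on $V_-\cup V_0$, $V_0\cup V_+$ and $V_0$. A TOM $\mathcal E$ on $V$ has an **overlapping decomposition** if
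$$\mathcal E=(\mathcal E_L\oplus0_+)+(0_-\oplus\mathcal E_R)-(0_-\oplus\mathcal E_0\oplus0_+), \tag{3.1}$$
and an **overlapping factorization** if
$$\mathcal E=(\mathcal E_L\oplus I_+)(I_-\oplus\mathcal E_R). \tag{3.2}$$

We study returns to the sum of the sites in $V_0$, denoted $\mathcal S_0$. Here $\mathbb P+\mathbb Q=I$ on $\mathcal I_{\mathcal S}(\mathcal H)$, so $f=\mathbb F$, and this is a Schur function on $\mathcal I_0$. The labels $L$ and $R$ mark objects associated with $\mathcal E_L$ and $\mathcal E_R$. The next identities are due to [5, Sect. 6].

**Lemma 3.1.** *In case (3.1), $f=f_L+f_R-\mathcal E_0$. In case (3.2), $f=f_Lf_R$.*

**Proof.** The balance equation characterizes $f$. Indeed, suppose $\mathcal E(\rho+zu)=w+u$ with $\rho,w\in\mathcal I_0$ and $u\in\mathcal I_-\oplus\mathcal I_+$. Then $(I-z\mathbb Q\mathcal E)(\rho+zu)=\rho$, so $w=f(z)\rho$.

Given $\rho,\sigma\in\mathcal I_0$, equation (2.1) provides $u_\pm\in\mathcal I_\pm$ such that
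$$\mathcal E_L(zu_-+\sigma)=u_-+f_L(z)\sigma,\qquad \mathcal E_R(\rho+zu_+)=f_R(z)\rho+u_+ .$$
In case (3.1), take $\sigma=\rho$ and add the two equations. In case (3.2), take $\sigma=f_R(z)\rho$ and apply the two factors in turn. In both cases
$$\mathcal E(zu_-+\rho+zu_+)=u_-+w+u_+,$$
with $w=(f_L(z)+f_R(z)-\mathcal E_0)\rho$ and $w=f_L(z)f_R(z)\rho$, respectively. $\square$

The probabilistic rules follow by comparing Taylor coefficients.

**Theorem 3.2 (decomposition rules).** *Assume (3.1). For every state $\rho\in\mathcal I_0$,*
$$\pi(\rho)=\pi_L(\rho)+\pi_R(\rho)-1,\qquad \tau(\rho)=\tau_L(\rho)+\tau_R(\rho)-1 .$$
*Consequently:*

(i) *If $\mathcal S_0$ is recurrent for $\mathcal E_L$, then $\pi=\pi_R$. The same holds with $L$ and $R$ exchanged.*

(ii) *$\max\{\pi_L(\rho),\pi_R(\rho)\}\ge1/2$.*

(iii) *$\mathcal S_0$ is recurrent, or positive recurrent, for $\mathcal E$ iff it is so for both $\mathcal E_L$ and $\mathcal E_R$.*

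**Proof.** Lemma 3.1 gives $\pi_n=\pi_{L,n}+\pi_{R,n}-\delta_{n,1}$. Summing over $n$ gives the first formula. If $\pi(\rho)=1$, then $\pi_L(\rho)=\pi_R(\rho)=1$, and summing with weight $n$ gives the second. If $\pi(\rho)<1$, then one of $\pi_L(\rho),\pi_R(\rho)$ is less than one, and both sides of the second formula are infinite. Statements (i)–(iii) follow from the two formulas. $\square$

**Theorem 3.3 (factorization rules).** *Assume (3.2). For a state $\rho\in\mathcal I_0$, let $\sigma=f_R(1)\rho$ and $\widehat\sigma=\sigma/\operatorname{Tr}\sigma$. If $\sigma=0$, let $\widehat\sigma$ be any state in $\mathcal I_0$. Then*
$$\pi(\rho)=\pi_L(\widehat\sigma)\,\pi_R(\rho),\qquad\tau(\rho)=\tau_L(\widehat\sigma)+\tau_R(\rho)-1 .$$
*Consequently:*

(i) *If $\mathcal S_0$ is recurrent for $\mathcal E_L$, then $\pi(\rho)=\pi_R(\rho)$.*

(ii) *If $\mathcal S_0$ is recurrent for $\mathcal E_R$, then $\pi(\rho)=\pi_L(\sigma)$.*

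(iii) *Recurrence for both $\mathcal E_L$ and $\mathcal E_R$ implies recurrence for $\mathcal E$, which in turn implies recurrence for $\mathcal E_R$. The same holds for positive recurrence.*

**Proof.** Put $p_{jk}=\operatorname{Tr}(\mathbb A^L_j\mathbb A^R_k\rho)\ge0$ for $j,k\ge1$. By Lemma 3.1 and Proposition 2.6,
$$\pi_n(\rho)=\sum_{j+k-1=n}p_{jk},\qquad\sum_kp_{jk}=\pi_{L,j}(\widehat\sigma)\,\pi_R(\rho),\qquad\sum_jp_{jk}\le\pi_{R,k}(\rho).$$
Summing the middle identity over $j$ gives the formula for $\pi$. If $\pi(\rho)<1$, one of the two factors is less than one, and both sides of the formula for $\tau$ are infinite.

If $\pi(\rho)=1$, both factors equal one. The last inequality is then an equality for every $k$, because both of its sides sum to one. So $(p_{jk})$ is a probability distribution with marginals $\pi_{L,j}(\widehat\sigma)$ and $\pi_{R,k}(\rho)$, and
$$\tau(\rho)=\sum_{j,k}(j+k-1)\,p_{jk}=\tau_L(\widehat\sigma)+\tau_R(\rho)-1 .$$
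Statements (i)–(iii) follow from the two formulas. $\square$

**Remark 3.4.** Proposition 2.6 translates the recurrence conditions on $\mathcal E_{L,R}$ into conditions on $f_{L,R}(1)$ and $f'_{L,R}(1)$. With this translation, Theorems 3.2 and 3.3 contain all the assertions of [4, Theorems 3.2 and 3.4]. In [4], the formula for $\tau$ in the factorized case assumes that $\mathcal S_0$ is recurrent for $\mathcal E_L$. That assumption is not needed.

## References

[1] D. Z. Arov, Passive linear stationary dynamic systems, *Siberian Math. J.* 20 (1979), 149–162.

[2] H. Bart, I. Gohberg, M. A. Kaashoek, *Minimal Factorization of Matrix and Operator Functions*, Birkhäuser, 1979.

[3] J. Bourgain, F. A. Grünbaum, L. Velázquez, J. Wilkening, Quantum recurrence of a subspace and operator-valued Schur functions, *Comm. Math. Phys.* 329 (2014), 1031–1067.

[4] F. A. Grünbaum, C. F. Lardizabal, L. Velázquez, Quantum Markov chains: recurrence, Schur functions and splitting rules, arXiv:1907.01310; *Ann. Henri Poincaré* 21 (2020), 189–239.

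[5] F. A. Grünbaum, L. Velázquez, A generalization of Schur functions: applications to Nevanlinna functions, orthogonal polynomials, random walks and unitary and open quantum walks, *Adv. Math.* 326 (2018), 352–464.

[6] F. A. Grünbaum, L. Velázquez, A. H. Werner, R. F. Werner, Recurrence for discrete time unitary evolutions, *Comm. Math. Phys.* 320 (2013), 543–569.

[7] S. Gudder, Quantum Markov chains, *J. Math. Phys.* 49 (2008), 072105.

[8] S. Kadu, A. Sabry, Keep, measure, erase: what a quantum loop does with its history, arXiv:2612.04774.

[9] K. Kraus, General state changes in quantum theory, *Ann. Physics* 64 (1971), 311–335.

[10] R. H. Levene, Norms of idempotent Schur multipliers, *New York J. Math.* 20 (2014), 325–352.

[11] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[12] M. Peruzzo, M. Guţă, F. Ticozzi, Stochastic complementation of quantum channels: stationary states and metastability, arXiv:2611.41177.

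[13] R. Schrader, Perron–Frobenius theory for positive maps on trace ideals, *Fields Inst. Commun.* 30 (2001), 361–378.
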